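\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\tL}{\mathrm L}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\hid}{\mathrm{hid}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hB}{\widehat B}
\newcommand{\hb}{\hat\beta}

\title{Quantum Surgery in Every Genus:\\ Verlinde Formulas and the Completeness of 3+1D Braiding Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Wen and Yau obtained Verlinde-type constraints on worldlines and on sphere and torus worldsheets in 3+1D topological orders, and asked whether their data are complete. We treat worldsheets of every genus and determine exactly what their links in $S^4$ measure.
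First, for every Dijkgraaf--Witten theory we prove a Verlinde formula that solves for the fusion coefficients of genus-$g$ worldsheets in terms of link amplitudes. It always holds in $S^2\times S^2$. In $S^4$ it holds precisely on the sectors whose class in the Bogomolov multiplier $B_0(G)$ vanishes.
Second, we characterize the closed 4-manifolds that arise stably by surgery on a surface link in $S^4$, and express their partition functions as link amplitudes.
Third, we prove that two Dijkgraaf--Witten theories have the same link amplitudes in $S^4$ if and only if their gauge groups are isomorphic and their twists differ by a Pontryagin square of a class that vanishes on tori. Link amplitudes are therefore complete when $B_0(G)=0$. In general they are not: we exhibit distinct theories that agree on all links in $S^4$ and on the $\mathrm{SL}(3,\Z)$ modular data.
\end{abstract}

\tableofcontents

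\section{Introduction}

A topological order is probed by moving its excitations around one another. In 2+1D the resulting link amplitudes give the fusion rules, through the Verlinde formula \cite{V,Wi}. They also give the partition function of every closed 3-manifold, through the surgery formula \cite{Wi,RT}.

Wang, Wen and Yau \cite{WWY} began the corresponding program in 3+1D, where the excitations are particles and strings. Their main result is a set of quadratic identities between fusion coefficients and link amplitudes in $S^4$, for operators supported on $S^1$, $S^2$ and $T^2$. They proposed a list of fusion, braiding and modular data as a label for topological orders. They regarded this list as sufficient for Dijkgraaf--Witten (DW) theories, and left its completeness in general open.

We extend their formulas to all genera and settle completeness for DW theories. Such a theory is given by a finite group $G$ and a twist $\omega\in H^4(G;\R/\Z)$ \cite{DW}. These theories describe the 3+1D bosonic topological orders whose particles are all bosons \cite{LKW,JF}. There are three main results.

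(1) \emph{Verlinde formula} (Theorem~\ref{thm:V}). In every genus there is an invertible matrix of link amplitudes in $S^2\times S^2$ that diagonalizes worldsheet fusion. In $S^4$ the same holds modulo an explicit ideal, which consists exactly of the operators that no link detects.

(2) \emph{Surgery formula} (Theorem~\ref{thm:S}). A closed 4-manifold is stably a surgery on a surface link in $S^4$ if and only if certain Pontryagin squares vanish. This result does not assume a gauge theory.

(3) \emph{Completeness} (Theorem~\ref{thm:C}). Link amplitudes in $S^4$ determine $G$, and determine $\omega$ exactly up to automorphisms and an explicit subgroup $I(G)$. This subgroup can be nonzero, so the data of \cite{WWY} do not classify DW theories, even after all links in $S^4$ are added.

Earlier work and the sources of our methods are discussed in Section~\ref{sec:compare}.

\section{Quantum Statistics Data for Worldsheets of Any Genus}

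\subsection{Geometric Topology and Notation}

Manifolds are smooth, compact and oriented. Homology has integer coefficients, and $e(t)=\exp(2\pi i t)$. For each $g\ge0$ we fix a handlebody $H_g$ with boundary $\Sigma_g$.

\begin{enumerate}
\item A \emph{link} $L$ in a 4-manifold $N$ is a finite set of disjoint orientation-preserving embeddings of manifolds $\Sigma_g\times D^2$ (worldsheets) and $S^1\times D^3$ (worldlines). It is a \emph{surface link} if it has no worldlines. We write $E_L$ for the exterior of the worldsheets.

\item \emph{Surgery} on a surface link replaces each $\Sigma_g\times D^2$ by $H_g\times S^1$. We call the result $N_L$, or $M_L$ when $N=S^4$. For $g=0$ this is ordinary surgery on a sphere, and for $g=1$ it is a modular $\mathcal S$-surgery as in \cite{WWY}. Split union of links gives connected sum of the surgered manifolds.

\item A class in $H_2(X)$ is \emph{toral} if it is a sum of classes represented by maps $T^2\to X$. Classes represented by spheres are toral. The \emph{Bogomolov multiplier} of a group $\pi$, in homological form \cite{Bo,Mo}, is
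\[
B_0(\pi)=H_2(\pi)/\{\text{toral classes}\}.
\]

\item Let $A$ be an abelian group. A class $\beta\in H^2(X;A)$ is \emph{atoroidal} if it evaluates to zero on all toral classes. We also regard $\beta$ as a map $X\to K(A,2)$. The universal coefficient theorem gives, for atoroidal $\beta$ and $f:W\to X$,
\begin{equation}\label{eq:uct}
H_1(W)\text{ free and }f_*H_2(W)\text{ toral}\quad\Longrightarrow\quad f^*\beta=0 .
\end{equation}

\item Elements $q\in H^4(K(A,2);\R/\Z)$ correspond to quadratic forms $A\to\R/\Z$, and $\beta^*q$ is the associated Pontryagin square. Examples are $\frac1n b\cup b'$ for classes $b,b'$ modulo $n$, and $\frac1{2n}\mathfrak P(b)$ for even $n$. For a finite group $G$ we define
\begin{equation}
I(G)=\{\beta^*q:\ \beta\in H^2(G;A)\text{ atoroidal, $A$ and $q$ arbitrary}\}\subset H^4(G;\R/\Z).
\end{equation}
This is a subgroup, as one sees by taking direct sums of coefficient groups.
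\end{enumerate}

For a surface link in $S^4$, the exact sequence of $(S^4,E_L)$ and excision give $H_1(E_L)\cong H_0(L)$ and $H_2(E_L)\cong H_1(L)$. The second isomorphism sends a curve $\gamma$ to the torus $\gamma\times\partial D^2$ (compare \cite{Li}). Also, $H_g\times S^1$ is homotopy equivalent to a graph times a circle. Hence
\begin{equation}\label{eq:toral}
\text{$H_1$ is free and all of $H_2$ is toral, both for $E_L\subset S^4$ and for $H_g\times S^1$.}
\end{equation}

\subsection{Quantum Braiding Data in 3+1D}

In any oriented TQFT with state spaces $\cH(Y)$, worldlines are labeled by vectors in $\cW=\cH(S^1\times S^2)$, and worldsheets by vectors in
\[
\cA_g=\cH(\Sigma_g\times S^1).
\]
Let $|0_X\rangle$ be the state defined by a 4-manifold $X$ without insertions. The identity operator is $|0_{\Sigma_g\times D^2}\rangle$. We put $\Omega_g=|0_{H_g\times S^1}\rangle$. Labeling every component of a surface link by its $\Omega_g$ gives
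\begin{equation}\label{eq:kirby}
Z(S^4;L;\Omega)=Z(M_L).
\end{equation}

We use the Freed--Quinn construction of DW theory \cite{FQ}. A \emph{field} is a map to $BG$, and $\omega$ is represented by a singular cocycle. A field $a$ on a closed 3-manifold defines a Hermitian line $\ell_\omega(a)$. Its elements are the functions $t$ on fundamental cycles with $t(y+\partial z)=e(\omega(a_*z))\,t(y)$. A field $f$ on a 4-manifold $W$ defines a unit vector $e_\omega(f)\in\ell_\omega(f|_{\partial W})$, by integrating $\omega$ over fundamental chains. These data are multiplicative under gluing and under addition of cocycles, and reversing the orientation dualizes them.

The space $\cH(Y)$ consists of the gauge-invariant sections $a\mapsto v(a)\in\ell_\omega(a)$. Call $a$ \emph{regular} if its automorphisms act trivially on $\ell_\omega(a)$. A section vanishes at irregular fields, and can be chosen freely at one representative of each regular class. The space $\cW$ is the algebra of class functions on $G$. In a closed connected $N$, a link with worldsheet labels $v_i$ and worldlines $\gamma_j$ labeled by $u_j$ has amplitude
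\begin{equation}\label{eq:amp}
Z(N;L;v,u)=\frac1{|G|}\sum_{f\in\Hom(\pi_1E_L,G)}
\Big\langle e_\omega(f),\bigotimes_i v_i(f|_{\Sigma_{g_i}\times S^1})\Big\rangle\prod_j u_j(f(\gamma_j)).
\end{equation}
For $X=\Sigma_g\times D^2$ or $H_g\times S^1$, the map $\pi_1\partial X\to\pi_1X$ is onto. So $|0_X\rangle(a)$ equals $e_\omega$ of the extension of $a$ over $X$ when one exists, and is zero otherwise.

\subsection{Quantum Fusion Data in 3+1D}

Two parallel worldsheets fuse through the cobordism $\Sigma_g\times(\text{pair of pants})$, which makes $\cA_g$ a commutative algebra. A field on $\Sigma_g\times S^1$ is a pair $(\rho,x)$, where $\rho:\pi_1\Sigma_g\to G$ and the flux $x$ lies in the centralizer $C_\rho$ of the image of $\rho$. The lines $\ell_\omega(\rho,x)$ form a twisted group algebra of $C_\rho$, and fusion is convolution:
\[
(vw)(\rho,x)=\sum_{yz=x}v(\rho,y)\,w(\rho,z).
\]
Thus $\cA_g$ is the direct sum, over conjugacy classes of $\rho$, of the centers of these twisted group algebras. This is the usual description of the 2d gauge theory obtained by reduction on $\Sigma_g$ \cite{FQ,Will}. In particular $\cA_g$ is semisimple. Its characters are indexed by pairs $\kappa=([\rho],R)$, with $R$ an irreducible module of the twisted group algebra:
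\begin{equation}\label{eq:char}
\chi_\kappa(v)=\frac1{\dim R}\sum_{x\in C_\rho}\mathrm{tr}_R\,v(\rho,x).
\end{equation}

Call $\rho$, and any field $(\rho,x)$, \emph{visible} if $\rho_*[\Sigma_g]=0$ in $B_0(G)$, and \emph{hidden} otherwise. The sections supported on each kind form an ideal, so
\begin{equation}
\cA_g=\cA_g^\vis\oplus\cA_g^\hid .
\end{equation}
We have $\cA_g^\hid=0$ for $g\le1$. Every class in $H_2(G)$ is represented by a connected surface, so $\cA_g^\hid=0$ for all $g$ if and only if $B_0(G)=0$.

\section{New Quantum Surgery Formulas}

\subsection{Derivations of the Basic Tools}

\begin{lemma}\label{lem:susp}
Let $Y$ be a closed 3-manifold with $H_1(Y)$ free, and let $SY$ be its suspension. Every map $SY\to K(A,2)$ is zero on $H_4$.
\end{lemma}

\begin{proof}
The groups $H_1(SY)$ and $H_2(SY)\cong\Z^r$ are free. So the map factors, up to homotopy, through $K(\Z^r,2)=(\mathbb{CP}^\infty)^r$. The group $H_4$ of this space is detected by cup products of classes of degree two, and these products vanish on a suspension.
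\end{proof}

For a group $\pi$, form a space $\hB\pi$ as follows. For every ordered commuting pair $(h,x)$, attach a solid torus $S^1\times D^2$ to $B\pi$ along the map $S^1\times\partial D^2\to B\pi$ given by $(h,x)$. The pairs $(1,x)$ make $\hB\pi$ simply connected. The homology of $(\hB\pi,B\pi)$ is free and lies in degrees 2 and 3, and the image of the degree 3 part in $H_2(\pi)$ is the toral subgroup. Therefore $H_4(\pi)\to H_4(\hB\pi)$ is an isomorphism, and $\Lambda=H_2(\hB\pi)$ fits in an exact sequence
\begin{equation}\label{eq:Lambda}
0\to B_0(\pi)\to\Lambda\to(\text{free abelian group}).
\end{equation}
Let $\hb\in H^2(\pi;\Lambda)$ be the restriction of the tautological class of $\hB\pi$. It is atoroidal.

The next lemma converts maps into $\hB\pi$ into surface links.

\begin{lemma}\label{lem:PT}
Let $W$ be a 4-manifold and $F:W\to\hB\pi$ a map with $F(\partial W)\subset B\pi$. There are a surface link $P$ in the interior of $W$ and a map $f:W_P\to B\pi$ that equals $F$ on $\partial W$. If $W$ is closed, then $f_*[W_P]=F_*[W]$ in $H_4(\hB\pi)$.
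\end{lemma}

\begin{proof}
The image of $F$ meets the interiors of finitely many solid tori. Make $F$ transverse to their core circles, keeping it fixed on $\partial W$. The preimage $P$ of the cores is a closed framed surface. After a homotopy that expands small normal disks radially, $F$ sends the exterior of $P$ into $B\pi$ and has the form
\[
\varphi\times\mathrm{id}:\Sigma_g\times D^2\to S^1\times D^2
\]
near each component.

The class of $\varphi$ in $H^1(\Sigma_g;\Z)$ is zero or a multiple of the class dual to a nonseparating simple closed curve. Parametrize the component so that this curve bounds a disk in $H_g$. Then $\varphi$ extends to $\tilde\varphi:H_g\to S^1$. Define $f$ to be $F$ on the exterior, and $\tilde\varphi\times\mathrm{id}:H_g\times S^1\to S^1\times\partial D^2\to B\pi$ on each new piece.

For closed $W$, the difference $F_*[W]-f_*[W_P]$ is a sum of 4-cycles that factor through solid tori. Hence it is zero.
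\end{proof}

\begin{lemma}\label{lem:real}
For $c\in H_4(\pi)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $c=f_*[M_L]$ for a surface link $L\subset S^4$ and a map $f:M_L\to B\pi$.
\item[(ii)] $\beta_*c=0$ in $H_4(K(A,2))$ for every $A$ and every atoroidal $\beta\in H^2(\pi;A)$.
\item[(iii)] $\hb_*c=0$.
\end{enumerate}
Moreover, $\beta_*[M_L]=0$ for every atoroidal class $\beta$ on any $M_L$.
\end{lemma}

\begin{proof}
We start with the last statement. By \eqref{eq:uct} and \eqref{eq:toral}, $\beta:M_L\to K(A,2)$ is null-homotopic on $E_L$ and on the union of the pieces $H_g\times S^1$. So it extends over the space obtained by coning off these two subsets, which is homotopy equivalent to $S(\partial E_L)$. Lemma~\ref{lem:susp} gives $\beta_*[M_L]=0$. Atoroidal classes pull back to atoroidal classes, so (i) implies (ii). Statement (iii) is a special case of (ii).

For a simply connected complex $X$, Whitehead's exact sequence \cite{Wh} contains
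\[
\pi_4(X)\to H_4(X)\to H_4\big(K(\pi_2X,2)\big),
\]
where the second map is induced by the tautological class. Take $X=\hB\pi$. If (iii) holds, then $c=F_*[S^4]$ for some $F:S^4\to\hB\pi$, and Lemma~\ref{lem:PT} gives (i).
\end{proof}

\subsection{Formulas for the Fusion of Genus-$g$ Worldsheets}

Fix a worldsheet $\Sigma$ of genus $g$, possibly knotted, in the interior of a manifold $N_0$. Let the spacetime $N$ be the double of $N_0$. We consider two cases.
\begin{enumerate}
\item[(A)] $N_0=D^4$ and $N=S^4$. Put $\cA=\cA_g^\vis$.
\item[(B)] $N_0=S^2\times D^2$ and $N=S^2\times S^2$, and $\Sigma$ generates $H_2(N_0)$. Put $\cA=\cA_g$.
\end{enumerate}
In case (B), $\Sigma$ can be $S^2\times\{0\}$ with $g$ small handles. Choose any basis $V_\mu$ of $\cA$, and write $V_{\mu_1}V_{\mu_2}=\sum_{\mu_3}(\cF^{\Sigma_g})^{\mu_3}_{\mu_1\mu_2}V_{\mu_3}$.

\begin{theorem}\label{thm:V}
Consider a DW theory $(G,\omega)$, in case (A) or (B). There is a surface link $P\subset N\smallsetminus\Sigma$, independent of $\omega$, and for each character $\kappa=([\rho],R)$ of $\cA$ a labeling of $P$, such that
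\begin{equation}\label{eq:L}
\tL_{\kappa\mu}:=Z(N;\Sigma\cup P;V_\mu,\kappa)=\sum_{x\in C_\rho}\mathrm{tr}_R\,V_\mu(\rho,x).
\end{equation}
The amplitude with no insertion on $\Sigma$ is $\tL_{\kappa0}=\dim R$. The matrix $(\tL_{\kappa\mu})$ is square and invertible, and
\begin{equation}\label{eq:verlinde}
\boxed{(\cF^{\Sigma_g})^{\mu_3}_{\mu_1\mu_2}=\sum_\kappa\frac{\tL_{\kappa\mu_1}\,\tL_{\kappa\mu_2}\,(\tL^{-1})_{\mu_3\kappa}}{\tL_{\kappa0}}.}
\end{equation}
Case (A) is optimal: $v\in\cA_g$ gives amplitude zero in every labeled link in $S^4$ in which it appears if and only if $v\in\cA_g^\hid$.
\end{theorem}

\begin{proof}
We build a link over whose exterior all the relevant fields on $\Sigma_g\times S^1$ extend, and then add one worldsheet that selects among the extensions.

\textbf{Step 1: Extending all fields at once.}
List the homomorphisms $a_1,\dots,a_n:\pi_1(\Sigma_g\times S^1)\to G$, keeping only the visible ones in case (A). Together they define a map $a:\Sigma_g\times S^1\to B\pi$, with $\pi=G^n$. Let $W$ be the exterior of $\Sigma$ in $N_0$. Since $\hB\pi$ is simply connected, the obstructions to extending $a$ to a map $W\to\hB\pi$ lie in
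\[
H^{k+1}(W,\Sigma_g\times S^1;\pi_k\hB\pi)\cong H^{k+1}(N_0,\Sigma;\pi_k\hB\pi),\qquad k\ge2 .
\]
In case (B), the homology of $(N_0,\Sigma)$ is free and lies in degree 2, so these groups vanish.

In case (A), only $k=2$ contributes. This primary obstruction is, up to sign, the coboundary of $a^*\hb$. By the K\"unneth formula, $H_2(G^n)$ is the sum of $n$ copies of $H_2(G)$ and of cross terms $H_1(G)\otimes H_1(G)$, and the cross terms are toral. Each $a_k$ is visible, so $a_*[\Sigma_g]$ is toral. The group $H_2(\Sigma_g\times S^1)$ is spanned by $[\Sigma_g]$ and tori, so \eqref{eq:uct} gives $a^*\hb=0$. The extension therefore exists in both cases.

\textbf{Step 2: Doubling.}
Double $W$ and the extension along $\partial N_0$. The double is the exterior in $N$ of $\Sigma$ and its mirror image $\overline\Sigma$. Apply Lemma~\ref{lem:PT} to obtain a surface link $P_0$, and project from $G^n$ to its factors. Let $E$ be the exterior of $\Sigma\cup\overline\Sigma\cup P_0$. We obtain fields $f_1,\dots,f_n$ on $E$ such that $f_k$ restricts to $a_k$ at $\Sigma$, restricts to the mirror image of $a_k$ at $\overline\Sigma$, and extends over the surgery on $P_0$.

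Label the components of $P_0$ by the vectors $\Omega$. Label $\overline\Sigma$ by a section that is nonzero at every regular field. A field is regular exactly when its mirror image is. So all these labels are nonzero on $f_k$ whenever $a_k$ is regular.

\textbf{Step 3: Selecting fields.}
Thicken a wedge of circles generating $\pi_1E$ to a 3-dimensional handlebody in the interior of $E$. Its boundary $\Sigma'$, with any framing, is a worldsheet for which $\pi_1\Sigma'\to\pi_1E$ is onto. Put $P=\overline\Sigma\cup P_0\cup\Sigma'$.

Any conjugation-invariant function $\phi$ on $\Hom(\pi_1E,G)$ extends by zero to one on $\Hom(\pi_1\Sigma',G)$. Label $\Sigma'$ by $\phi\cdot|0_{\Sigma'\times D^2}\rangle$. This fills $\Sigma'$ back in and inserts the factor $\phi(f)$ in \eqref{eq:amp}.

Choose a set $J$ of indices such that the $a_k$ with $k\in J$ represent each regular class in our list once. The corresponding $f_k$ are pairwise nonconjugate. Let $\phi$ take an arbitrary value $t_k$ on the class of $f_k$ for $k\in J$, and zero elsewhere. With $v\in\cA_g$ on $\Sigma$, the amplitude is
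\[
\sum_{k\in J}t_k\,\xi_k\big(v(a_k)\big),
\]
where $\xi_k$ is a linear form on the line $\ell_\omega(a_k)$. By Step 2, $\xi_k\neq0$. The maps $v\mapsto\xi_k(v(a_k))$ form a basis of the dual of the summand $\cA$. Hence a suitable choice of the $t_k$ gives $(\dim R)\chi_\kappa$. This proves \eqref{eq:L}, and evaluating on the identity operator gives $\tL_{\kappa0}=\dim R$.

\textbf{Step 4: Diagonalizing.}
Multiplicativity of $\chi_\kappa$ reads
\[
\tL_{\kappa0}\sum_{\mu_3}(\cF^{\Sigma_g})^{\mu_3}_{\mu_1\mu_2}\tL_{\kappa\mu_3}=\tL_{\kappa\mu_1}\tL_{\kappa\mu_2}.
\]
The characters of a commutative semisimple algebra form a basis of its dual. So $\tL$ is invertible, and \eqref{eq:verlinde} follows.

\textbf{Step 5: Optimality.}
For any link in $S^4$, the class of $\Sigma_g\times\{\mathrm{pt}\}$ in $H_2(E_L)$ is toral by \eqref{eq:toral}. Every field in \eqref{eq:amp} is therefore visible on every component, and hidden operators give zero. Conversely, if $v$ has a nonzero visible part, some character of $\cA_g^\vis$ is nonzero on it, and \eqref{eq:L} gives a nonzero amplitude.
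\end{proof}

For $g\le1$ smaller probes suffice, and they are those of \cite{WWY}. For an unknotted sphere, one linked worldline gives the character table of $G$. For a torus in the three-loop link, take the axis of the spun Hopf link to be a sphere labeled by $\Omega_0$. The exterior of the two tori becomes $T^3\times[0,1]$, which pairs their labels perfectly. This recovers the known dimensional reduction to 2+1D \cite{JMR,MW}.

\subsection{Formulas for Closed 4-Manifolds}

\begin{theorem}\label{thm:S}
For a closed connected 4-manifold $M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\beta_*[M]=0$ in $H_4(K(A,2))$ for every $A$ and every atoroidal $\beta\in H^2(M;A)$.
\item[(b)] $M\,\#\,k(S^1\times S^3)\,\#\,r\,\CP\,\#\,s\,\CPb\cong M_L$ for some $k,r,s\ge0$ and some surface link $L\subset S^4$.
\end{enumerate}
In that case, every oriented TQFT with $\dim\cH(S^3)=1$ and $Z(\CP)Z(\CPb)\ne0$ satisfies
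\begin{equation}\label{eq:surgery}
\boxed{Z(M)=\frac{Z(S^4)^{k+r+s}}{Z(\CP)^r\,Z(\CPb)^s}\;Z(S^4;L;\Omega).}
\end{equation}
For a DW theory the prefactor is $|G|^{-k}$.
\end{theorem}

\begin{proof}
Assume (b). The collapse map $M_L\to M$ has degree one, so (a) follows from the last statement of Lemma~\ref{lem:real}. Now assume (a). Put $\pi=\pi_1M$, and let $c\in H_4(\pi)$ be the image of $[M]$.

\textbf{Step 1: Realizing the fundamental class.}
The pullback of $\hb$ to $M$ is atoroidal, so $\hb_*c=0$. Lemma~\ref{lem:real} gives $f:M_L\to B\pi$ representing $c$. A split unknotted sphere adds a summand $S^1\times S^3$. By adding such spheres we make $f$ onto on fundamental groups, without changing its class.

\textbf{Step 2: Surgery on circles.}
A circle $\gamma\subset M_L$ can be moved into $E_L$, because each $H_g\times S^1$ is a regular neighborhood of a 2-complex. In a framed neighborhood $S^1\times D^3$ of $\gamma$, take the torus $S^1\times u$, where $u\subset D^3$ is a zero-framed unknot. Add this torus to $L$, parametrized so that the first factor bounds a disk in $H_1$.

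The exterior of $u$ in $D^3$ is a solid torus $T$ with a ball removed. So the new surgery replaces $S^1\times D^3$ by $\partial(D^2\times T)$ with $S^1\times(\text{ball})$ removed. Since $T$ is a ball with one 1-handle, this piece is $(D^2\times S^2)\,\#\,(S^1\times S^3)$. Thus adding the torus performs surgery on $\gamma$, with the chosen framing, and adds one summand $S^1\times S^3$.

\textbf{Step 3: Correcting the fundamental group.}
Since $\pi$ is finitely presented, the kernel of $\pi_1M_L\to\pi$ is normally generated by finitely many circles. Surgery on them gives a manifold $M'$ with fundamental group $\pi$. Its class in $H_4(\pi)$ is still $c$, because $f$ extends over the trace of the surgeries.

\textbf{Step 4: Stable classification.}
By a theorem of Kreck \cite{Kr} (see also \cite{KPT}), two closed connected oriented 4-manifolds with the same fundamental group $\pi$ and the same class in $H_4(\pi)$ become diffeomorphic, preserving orientation, after connected sums with copies of $\CP$ and $\CPb$. Adding further copies to both sides gives
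\[
M\,\#\,r\,\CP\,\#\,s\,\CPb\cong M'\,\#\,m(\CP\,\#\,\CPb).
\]
Each summand $\CP\,\#\,\CPb$ is produced by surgery on a trivial circle with the twisted framing. So the right side is obtained from $M_L$ by surgery on circles, and Step 2 gives (b).

Finally, if $\dim\cH(S^3)=1$, then $Z(S^4)\neq0$, $Z(S^1\times S^3)=1$, and $Z(M_1\# M_2)Z(S^4)=Z(M_1)Z(M_2)$. Together with \eqref{eq:kirby}, this gives \eqref{eq:surgery}.
\end{proof}

\section{Completeness of the Quantum Statistics Data}

Two DW theories have \emph{the same link data} if there are linear isomorphisms
\[
\Phi:\cW\to\cW',\qquad\Phi_g:\cA_g^\vis\to\cA_g'^{\,\vis}\quad(g\ge0)
\]
that preserve the amplitude of every labeled link in $S^4$, including the empty link. By Theorem~\ref{thm:V}, $\cA_g^\vis$ is the space of operators modulo those that no link detects. The definition therefore refers only to amplitudes, and it allows arbitrary linear relabelings.

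\begin{theorem}\label{thm:C}
The theories $(G,\omega)$ and $(G',\omega')$ have the same link data if and only if there is an isomorphism $\alpha:G\to G'$ with
\begin{equation}\label{eq:complete}
\boxed{\alpha^*\omega'-\omega\in I(G).}
\end{equation}
In that case the isomorphisms can be chosen unitary, and so that they also preserve fusion, the vectors $\Omega_g$, and the action of $\mathrm{SL}(3,\Z)$ on $\cA_1=\cH(T^3)$.
\end{theorem}

\begin{proof}[Proof that \eqref{eq:complete} is sufficient]
Cohomologous cocycles give isomorphic theories. So we may assume that $G'=G$ and $\omega'=\omega+\eta$, where $\eta=\beta^*q$, the class $\beta$ is atoroidal, and $q$ is a cocycle on $K(A,2)$.

Let $a$ be a visible field on $Y=\Sigma_g\times S^1$. By \eqref{eq:uct}, $\beta\circ a$ is null-homotopic. A null-homotopy extends $\beta\circ a$ over the cone on $Y$, and integrating $q$ over this cone gives a unit vector $s(a)\in\ell_\eta(a)$. Two null-homotopies together form a map $SY\to K(A,2)$. By Lemma~\ref{lem:susp}, $s(a)$ is thus independent of the choice. Null-homotopies can be transported along homotopies of $a$ and along diffeomorphisms of $Y$, so $s$ is invariant under both. Hence
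\[
(\Phi_gv)(a)=v(a)\otimes s(a)
\]
defines a unitary isomorphism, which for $g=1$ commutes with $\mathrm{SL}(3,\Z)$. Let $\Phi$ be the identity on class functions.

Let $f$ be a field on a 4-manifold $W$ whose boundary fields are of this kind, and suppose that $f^*\beta=0$. Compute the vectors $s$ by restricting one null-homotopy of $\beta\circ f$. The union of $W$ and the cone on $\partial W$ bounds the cone on $W$, so $q$ integrates to zero over it. Therefore
\begin{equation}\label{eq:weights}
e_{\omega'}(f)=e_\omega(f)\otimes\bigotimes_{Y\subset\partial W}s(f|_Y).
\end{equation}
By \eqref{eq:uct} and \eqref{eq:toral}, this applies to every field on a link exterior in $S^4$. In \eqref{eq:amp} the factors $s$ from the exterior cancel those from the labels, since the orientations are opposite. So the amplitudes agree term by term. Equation \eqref{eq:weights} also applies to $H_g\times S^1$, and to $\Sigma_g\times(\text{pair of pants})$ when $\rho$ is visible. Hence $\Omega_g$ and fusion are preserved.
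\end{proof}

\begin{proof}[Proof that \eqref{eq:complete} is necessary]
Suppose that $\Phi$ and the $\Phi_g$ preserve all amplitudes.

\textbf{Step 1: Worldlines.}
The empty link gives $|G|=|G'|$. An unknotted sphere with one meridian worldline defines a perfect pairing $\langle u,v\rangle$ between $\cW$ and $\cA_0$. With two meridian worldlines the amplitude is $\langle u_1u_2,v\rangle$. It follows that $\Phi$ is an algebra isomorphism, so it maps indicator functions of conjugacy classes to indicator functions of conjugacy classes. An isolated worldline has amplitude $u(1)/|G|$. Hence $\Phi$ preserves the indicator function $\delta$ of the identity element, and also $1-\delta$.

\textbf{Step 2: Fixing the field up to isomorphisms of the group.}
A \emph{decorated link} is a pair $D=(L,f)$, with $L\subset S^4$ a surface link and $f:\pi_1M_L\to G$. Put $c(D)=f_*[M_L]\in H_4(G)$. Let $\alpha:G\to G'$ be an isomorphism, and let $a$ be a field that extends over $H_g\times S^1$. Then $\Omega'_g(\alpha a)\ne0$, and we define the number
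\[
\lambda_\alpha(g,a)=\frac{(\Phi_g\Omega_g)(\alpha a)}{\Omega'_g(\alpha a)} .
\]
Let $\lambda_\alpha(D)$ be the product of these numbers over the components of $D$.

Let $U$ be an unlink of $|G|$ spheres with meridians $m_x$ for $x\in G$, decorated by $m_x\mapsto x$. The split union of $D$ and $U$ gives a surjection $\tilde f:\pi_1E_{L\sqcup U}\to G$. Its kernel has finite index in a finitely generated group, so it is finitely generated. Insert worldlines labeled by $\delta$ along generators of the kernel, and worldlines labeled by $1-\delta$ along $m_x$ for $x\neq1$. Label all worldsheets by the vectors $\Omega$.

In either theory, the worldlines restrict the sum \eqref{eq:amp} to the fields $\alpha\circ\tilde f$ with $\alpha$ injective. Since $|G|=|G'|$, equality of the two amplitudes gives
\begin{equation}\label{eq:sums}
\sum_{\alpha\in\mathrm{Aut}\,G}e\big(\langle\alpha^*\omega,c(D)\rangle\big)
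=\sum_{\alpha:G\cong G'}\lambda_\alpha(U)\,\lambda_\alpha(D)\,e\big(\langle\alpha^*\omega',c(D)\rangle\big).
\end{equation}

\textbf{Step 3: Choosing one isomorphism.}
The functions $e(\langle\alpha^*\omega,c(D)\rangle)$ and $\lambda_\alpha(D)\,e(\langle\alpha^*\omega',c(D)\rangle)$ of $D$ are multiplicative under split union, and equal 1 on the empty link. Distinct functions with these properties are linearly independent, by Dedekind's lemma. The function $e(\langle\omega,c(D)\rangle)$ occurs on the left of \eqref{eq:sums} with positive multiplicity, so it also occurs on the right. Thus there is an isomorphism $\alpha:G\to G'$ such that
\begin{equation}\label{eq:one}
e\big(\langle\omega-\alpha^*\omega',c(D)\rangle\big)=\lambda_\alpha(D)\qquad\text{for all }D .
\end{equation}

\textbf{Step 4: Removing the factors $\lambda_\alpha$.}
An unknotted sphere has $c=0$ for every flux. So \eqref{eq:one} gives $\lambda_\alpha(0,a)=1$.

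Now let $a$ be the restriction of a homomorphism $\tilde a:\pi_1H_g\times\Z\to G$. Take an unlink $U_g$ of $g$ spheres, and embed $H_g$ in its exterior by an embedding that is an isomorphism on $\pi_1$. Let $\Sigma=\partial H_g$, framed by $H_g$. Inclusion and linking number with $\Sigma$ give the first map in
\[
\pi_1E_{\Sigma\cup U_g}\longrightarrow\pi_1E_{U_g}\times\Z=\pi_1H_g\times\Z\xrightarrow{\ \tilde a\ }G .
\]
The framed push-offs of curves on $\Sigma$ have linking number zero with $\Sigma$. So this defines a decorated link whose field at $\Sigma$ is $a$. Its class $c$ vanishes, because $H_4(\pi_1H_g\times\Z)=0$. Its other components are spheres, so \eqref{eq:one} gives $\lambda_\alpha(g,a)=1$.

\textbf{Step 5: Identifying the difference of the twists.}
By \eqref{eq:one} and Step 4, $\alpha^*\omega'-\omega$ vanishes on every class $c(D)$. By Lemma~\ref{lem:real}, these classes form the kernel of $\hb_*:H_4(G)\to H_4(K(\Lambda,2))$. So the difference defines a character of the image of $\hb_*$. As $\R/\Z$ is divisible, this character extends to a character $q$ of $H_4(K(\Lambda,2))$. Since $H^4(X;\R/\Z)=\Hom(H_4(X),\R/\Z)$ for every space $X$, we obtain $\alpha^*\omega'-\omega=\hb^*q\in I(G)$.
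\end{proof}

\begin{corollary}\label{cor:B0}
If $B_0(G)=0$, the link data determine $(G,\omega)$ up to isomorphism among all DW theories.
\end{corollary}

\begin{proof}
By \eqref{eq:Lambda}, $\Lambda$ is free of finite rank, so $H_4(K(\Lambda,2))$ is torsion-free. Since $H_4(G)$ is finite, $\hb_*=0$. Lemma~\ref{lem:real} then gives $I(G)=0$.
\end{proof}

For a general group, simply connected spacetimes supply the missing information.

\begin{corollary}\label{cor:CP}
Suppose that linear isomorphisms $\cW\to\cW'$ and $\cA_g\to\cA'_g$ preserve all link amplitudes in all the manifolds $S^4\,\#\,r\,\CP\,\#\,s\,\CPb$. Then $(G,\omega)\cong(G',\omega')$.
\end{corollary}

\begin{proof}
Repeat Steps 1--4 above with decorated links in these manifolds, using connected sum in place of split union. It remains to show that every $c\in H_4(G)$ is now of the form $c(D)$.

Represent $c$ by a map from a closed connected 4-manifold to $\hB G$. As $\hB G$ is simply connected, surgery on circles makes the manifold simply connected. By the theorem of Kreck quoted above, it becomes a connected sum of copies of $\CP$ and $\CPb$ after we add more such summands, on which we take the map to be constant. Now apply Lemma~\ref{lem:PT}.
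\end{proof}

Table~\ref{tab} collects the results.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Data & Missed by links in $S^4$ & Fully determined by links in\\
\hline
Gauge group $G$ & nothing & $S^4$\\
Fusion, $g\le1$ & nothing & $S^4$\\
Fusion, $g\ge2$ & exactly $\cA_g^\hid$ & $S^2\times S^2$\\
Twist $\omega$ & exactly $I(G)$ & connected sums of $\CP$ and $\CPb$\\
\hline
\end{tabular}
\caption{What link amplitudes measure in a 3+1D DW theory.}\label{tab}
\end{table}

\section{Examples of Topological Orders and Their Link Data}

\begin{enumerate}
\item \emph{Complete link data.} The multiplier $B_0(G)$ vanishes for abelian groups, symmetric groups, finite simple groups and all groups of order less than 64 (see \cite{Bo,Ku} and the summary in \cite{Mo2}). For these groups and any twist, \eqref{eq:verlinde} holds in $S^4$ on all of $\cA_g$, and Corollary~\ref{cor:B0} applies.

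\item \emph{A hidden worldsheet operator.} We use a group of the type found by Bogomolov \cite{Bo}; compare \cite{Da,KB}. For a prime $p$, let $Q$ be the set $\F_p^4\times\F_p^3$ with product
\[
(v,w)(v',w')=\big(v+v',\ w+w'+(v_1v_2'-v_3v_4',\ v_1v_3',\ v_1v_4')\big).
\]
The commutator of these two elements is $\big(0,(m_{12}-m_{34},m_{13},m_{14})\big)$, where $m_{ij}=v_iv_j'-v_jv_i'$. If they commute, the Pl\"ucker identity
\[
m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}=0
\]
gives $m_{12}^2=0$. The coordinates $v_i$ are classes in $H^1(Q;\F_p)$, and $b=v_1\cup v_2$ takes the value $\pm m_{12}$ on the torus of a commuting pair. So $b$ is atoroidal.

Lifts $e_1,\dots,e_4$ of the standard basis of $\F_p^4$ satisfy $[e_1,e_2][e_3,e_4]=1$. They define $\rho_0:\pi_1\Sigma_2\to Q$ with $\langle b,\rho_{0*}[\Sigma_2]\rangle=\pm1$. The operator
\[
V_b=e\big(\tfrac1p\langle b,\rho_*[\Sigma_2]\rangle\big)\,|0_{\Sigma_2\times D^2}\rangle
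\]
thus differs from the identity by a nonzero element of $\cA_2^\hid$. No link in $S^4$ distinguishes it from the identity, although a link in $S^2\times S^2$ does.

\item \emph{Distinct theories with the same link data.} Let $G=Q\times Q$, with coordinates $\tilde v_i$ on the second factor, and put
\begin{equation}
\eta=\tfrac1p\,v_1\cup v_2\cup\tilde v_1\cup\tilde v_2\in I(G).
\end{equation}
This is the pullback of the twist $A^1A^2A^3A^4$ of $\Z_p^4$, which in the abelian theory is detected by four-loop braiding.

By Theorem~\ref{thm:C}, the theories $(G,0)$ and $(G,\eta)$ agree on every link in $S^4$. They also have the same $\cF^{S^1}$, $\cF^{S^2}$, $\cF^{T^2}$, $\mathcal S^{xyz}$ and $\mathcal T^{xy}$. The amplitude on $T^4\,\#\,S^2\times S^2$ in \cite{WWY} is obtained from these data by torus surgery, so it agrees too. Nevertheless,
\begin{equation}
\boxed{\big|Z_{G,\eta}(\Sigma_2\times\Sigma_2)\big|<Z_{G,0}(\Sigma_2\times\Sigma_2).}
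\end{equation}
Indeed, both partition functions are sums over the same fields, and on the right all phases are 1. On the left the trivial field has phase 1, while $\rho_0\times\rho_0$ has phase $e(\pm1/p)$.

\item \emph{Manifolds with no surgery formula.} Suppose that $\pi_1M=G$ is finite and that condition (a) of Theorem~\ref{thm:S} fails. The proof that (a) implies (b) used only $\hb_*c=0$, so here $\hb_*c\ne0$. Some $\eta\in I(G)$ is then nonzero on $c$, and the argument just given shows that $Z_{G,\eta}(M)\ne Z_{G,0}(M)$. For finite fundamental groups, (a) is therefore necessary and sufficient for the DW partition function on $M$ to be determined by the link data.
\end{enumerate}

\section{Conclusion}

\subsection{Comparison with Earlier Work}\label{sec:compare}

The identities of \cite{WWY} concern worldsheets of genus at most one. Later work made their nondegeneracy precise. Johnson-Freyd and Reutter \cite{JFR} studied an invertible framed $S$-matrix that pairs lines with surfaces taken modulo condensation. Shi, Huang and McGreevy \cite{SHM} derived unitary pairing matrices, including ones for graph excitations of any genus, from entanglement axioms. Theorem~\ref{thm:V} treats the whole algebra $\cH(\Sigma_g\times S^1)$, uses only disjoint closed worldsheets in a fixed spacetime, and finds the exact kernel in $S^4$.

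Wang and Levin \cite{WL} showed that loop-braiding invariants distinguish the twists of an abelian gauge group. Theorem~\ref{thm:C} covers all finite groups and arbitrary relabelings. In 2+1D, modular data are incomplete \cite{MS}, and so are links with at most two components \cite{LT}. Our 3+1D example agrees on all links at once. Moravec \cite{Mo2} studied twists that are trivial on the $n$-torus, which for $n=4$ is a weaker condition than membership in $I(G)$.

The role of $B_0(G)$ as a source of symmetries that act trivially on anyon types is due to Davydov \cite{Da}, and Kobayashi and Barkeshli \cite{KB} interpreted operators like $V_b$ as gauged SPT defects. To our knowledge, the squares of these classes have not previously been identified as the twists that braiding cannot detect.

Our topological methods also have precedents. The space $\hB\pi$ is a small variant of Brand's classifying space for branched covers \cite{Br}, which Samperton related to the Bogomolov multiplier \cite{Sa}. Homotopy groups of classifying spaces were used as invariants of colored surface links by Nosaka \cite{No}. The torus move in the proof of Theorem~\ref{thm:S} is standard; see Baykur and Sunukjian \cite{BS}, who proved a Lickorish--Wallace theorem for simply connected 4-manifolds, and Larson \cite{La}. Theorem~\ref{thm:S} allows any fundamental group and keeps the link in $S^4$, at the cost of stabilization and higher genus.

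\subsection{Physical Meaning and Future Directions}

The two theories $(Q\times Q,0)$ and $(Q\times Q,\eta)$ give the same amplitude to every process in flat spacetime in which particles and strings sweep out disjoint closed curves and oriented surfaces. Any experiment that separates them must go beyond such processes, for instance by using junctions or a spacetime with nontrivial topology. We leave two questions open.

\begin{enumerate}
\item Theorems~\ref{thm:V} and \ref{thm:C} do not cover topological orders with emergent fermions. For these we expect a spin bordism group to replace $H_4(G)$ in Lemma~\ref{lem:real}.
\item Lemma~\ref{lem:PT} gives no bound on the genus of the worldsheets. We do not know whether links of spheres and tori already determine $\omega$ modulo $I(G)$.
\end{enumerate}

\end{document}
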